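\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Halved alternating sign matrices, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05A15; Secondary 15A15}
\begin{abstract}
We give a short proof of Eisenk\"olbl's three $2$--enumerations of halved
alternating sign matrices, which were conjectured by Propp. All three, and a
common generalization, follow from one induction on the number of rows. The
only tools are the multilinearity of the determinant and elementary row and
column operations.
\end{abstract}
\maketitle

A halved alternating sign matrix of order $2n$ is an $n\times 2n$ matrix
$A=(a_{ij})$ with the following property:
\begin{equation}\label{asm}
\parbox{0.8\textwidth}{all partial sums of rows (from the left) and of columns
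(from the top) are $0$ or $1$, and every row has total sum $1$.}
\end{equation}
In other words, the non--zero entries of any row or column read
$1,-1,1,\dots$, and in a row they also end with $1$. The heights of $A$ are
the numbers $h_{ij}=i+j-2\sum_{l\le i}\sum_{r\le j}a_{lr}$ for $0\le i\le n$
and $0\le j\le 2n$. Here is a matrix of order $6$ together with its heights:
$$
A=\left(\begin{array}{rrrrrr}
0&0&1&0&0&0\\
0&1&-1&0&1&0\\
0&0&1&0&-1&1
\end{array}\right),\qquad
h=\begin{pmatrix}
0&1&2&3&4&5&6\\
1&2&3&2&3&4&5\\
2&3&2&3&4&3&4\\
3&4&3&2&3&4&3
\end{pmatrix}.
$$

Let $\mathcal H_n$ be the set of halved alternating sign matrices of order
$2n$ whose last row of heights has the form
\begin{equation}\label{bottom}
(n,\ c_1,\ n,\ c_2,\ n,\ \dots,\ n,\ c_n,\ n).
\end{equation}
Along this row the height falls by $1$ at a column with sum $1$ and rises by
$1$ at a column with sum $0$. So \eqref{bottom} says that, for each $i$,
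exactly one of the columns $2i-1$ and $2i$ has sum $1$. It is the former if
$c_i=n-1$ and the latter if $c_i=n+1$.

We call the position $(i,j)$ even or odd according to the parity of $i+j$. We
write $N_-(A)$ and $N_+(A)$ for the numbers of entries $-1$ and $1$, and add
the word ``even'' or ``odd'' to count only entries in such positions. The next
three theorems were conjectured by Propp (see \cite{Propp}) and are due to
Eisenk\"olbl \cite{Eis}.

\begin{theorem}\label{plain}
We have $\displaystyle\sum_{A\in\mathcal H_n}2^{N_-(A)}=2^{n^2}$.
\end{theorem}

\begin{theorem}\label{mixed}
We have
$\displaystyle\sum_{A\in\mathcal H_n}
2^{N_-(A,\,\mathrm{even})+N_+(A,\,\mathrm{odd})}=3^n5^{\binom n2}$.
\end{theorem}

\begin{theorem}\label{fixed}
The matrices with $c_1=\dots=c_n=n+1$ contribute $5^{\binom n2}$ to the sum in
Theorem~\ref{mixed} if $n$ is even, and $2^n5^{\binom n2}$ if $n$ is odd. For
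the matrices with $c_1=\dots=c_n=n-1$, these two values are interchanged.
\end{theorem}

\begin{remark}
The proofs in \cite{Eis} go through perfect matchings. Theorem~\ref{plain} is
deduced there from the formula of \cite{EKLP} for Aztec rectangles.
Theorem~\ref{mixed} is translated to fortress graphs, which are then reduced
by repeated urban renewal, changes along the boundary and rescaling of edge
weights. A parallel argument is sketched for Theorem~\ref{fixed}.
Theorem~\ref{plain} was proved independently by Chapman (see \cite{Propp}),
and it also follows from the work of Kuperberg \cite{Kup} and of Hamel and
King \cite{HK} on U--turn alternating sign matrices. We know of no earlier
proof of Theorems~\ref{mixed} and~\ref{fixed} besides that of \cite{Eis}.
\end{remark}

The two weights belong to one family. Fix a real number $t\ne0$ and put
$$
w(A)=2^{N_-(A)}\prod_{i,j}p_i(j)^{a_{ij}},\qquad\text{where}\quad
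p_i(j)=\begin{cases}1&\text{if $i+j$ is even,}\\
t&\text{if $i+j$ is odd.}\end{cases}
$$
The matrix in our example has $w(A)=4t$.

\begin{theorem}\label{general}
For all real $u$ and $v$,
$$
\sum_{A\in\mathcal H_n}w(A)\,u^{\#\{i:\,c_i=n-1\}}\,v^{\#\{i:\,c_i=n+1\}}
=\Bigl(2t+\frac2t\Bigr)^{\binom n2}\cdot
\begin{cases}(tu+v)^n,&\text{$n$ even,}\\
(u+tv)^n,&\text{$n$ odd.}\end{cases}
$$
\end{theorem}

\begin{remark}
Weights of the shape of $w$ go back to Robbins and Rumsey \cite{RR}, and the
checkerboard choice is familiar from the two--periodic Aztec diamond (see
\cite{KRR}). The case $t=1$ of Theorem~\ref{general} follows from \cite{Kup}.
\end{remark}

\begin{remark}
The interlacing sets used below are the rows of the monotone triangles of
Mills, Robbins and Rumsey \cite{MRR}, who found their $2$--enumeration. The
argument closest to ours is that of Helfgott and Gessel \cite[Lemma~3]{HG} for
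this enumeration. They sum a Vandermonde determinant over the shorter of two
interlacing rows, admitting repeated entries and using multilinearity. Our
Lemma~\ref{sum} applies the same device to a sum over the longer row. The
additional idea is to write the boundary condition \eqref{bottom} as a
determinant made of the even translates of a single function. Determinants of
this form keep their form under the summation and under multiplication by
weights of period~$2$.
\end{remark}

We first read off Theorems~\ref{plain}--\ref{fixed} from
Theorem~\ref{general}, and then prove the latter. None of the results quoted
above is used.

\begin{proof}[Proof of Theorems~\ref{plain}, \ref{mixed} and~\ref{fixed}]
For $t=1$ we have $w(A)=2^{N_-(A)}$, and $u=v=1$ gives
$4^{\binom n2}2^n=2^{n^2}$.

For $t=2$, a $-1$ in even position and a $1$ in odd position each contribute
the factor $2$ to $w(A)$, and all other entries contribute $1$. So $w$ is the
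weight of Theorem~\ref{mixed}, and $2t+2/t=5$. Now $(u,v)=(1,1)$ gives
Theorem~\ref{mixed}, while $(u,v)=(0,1)$ and $(u,v)=(1,0)$ give
Theorem~\ref{fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
It is convenient to drop the restriction on the width. Let $\mathcal A_k$ be
the set of matrices with rows $1,\dots,k$, columns indexed by $\mathbb Z$ and
finitely many non--zero entries which satisfy \eqref{asm}. For
$A\in\mathcal A_k$, let $X(A)=\{x_1<\dots<x_k\}$ be the set of columns with
sum $1$, and normalize the weight to
$$
\widetilde w(A)=w(A)\Big/\prod_{x\in X(A)}p_k(x).
$$

Let $B\in\mathcal A_{k-1}$ with $X(B)=Y=\{y_1<\dots<y_{k-1}\}$, and let
$X=\{x_1<\dots<x_k\}$. To extend $B$ to a matrix $A$ with $X(A)=X$, we must
append the row $\mathbf 1_X-\mathbf 1_Y$. This row has all its partial sums in
$\{0,1\}$, so that $A\in\mathcal A_k$, if and only if
\begin{equation}\label{inter}
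x_1\le y_1\le x_2\le\dots\le y_{k-1}\le x_k.
\end{equation}
(In the example, $Y=\{2,5\}$ and $X=\{2,3,6\}$.) By induction, \eqref{inter}
shows that $A$ vanishes outside the columns from $x_1$ to $x_k$. The new row
has $|X\setminus Y|$ entries $1$ and one fewer entries $-1$, whence
\begin{equation}\label{step}
\widetilde w(A)=\widetilde w(B)\;2^{|X\setminus Y|-1}\prod_{y\in Y}q(y),
\qquad\text{where } q=p_{k-1}/p_k.
\end{equation}
The function $q$ takes the values $t$ and $1/t$ alternately.

For a finitely supported function $f\colon\mathbb Z\to\mathbb R$, put
$$
m(f)=\sum_{s\in\mathbb Z}f(s),\qquad
D_f(X)=\det_{1\le i,j\le k}\bigl(f(x_j-2i)\bigr),
$$
with $D_f(\emptyset)=1$. The following lemma carries out the sum over all
possible last rows.

\begin{lemma}\label{sum}
Let $g(s)=f(s-2)+2f(s-1)+f(s)$. For $k\ge1$ and any set of integers
$Y=\{y_1<\dots<y_{k-1}\}$,
$$
\sum_X 2^{|X\setminus Y|}D_f(X)=2\,m(f)\,D_g(Y),
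$$
where $X$ runs over the $k$--element sets of integers satisfying
\eqref{inter}.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $F(s)=f(s)+2\sum_{r<s}f(r)$. For $a<b$ we have
$$
F(b)-F(a)=f(a)+2f(a+1)+\dots+2f(b-1)+f(b).
$$
This includes the cases $a=-\infty$ and $b=\infty$, with $F(-\infty)=0$ and
$F(\infty)=2m(f)$. In particular, $F(s)-F(s-2)=g(s)$.

Set $y_0=-\infty$ and $y_k=\infty$. We may let the $x_j$ run independently
over the integers with $y_{j-1}\le x_j\le y_j$, because in each additional
term two columns of the determinant coincide. Each $x_j$ carries the factor
$2$ in the interior of its range and the factor $1$ at an endpoint. By
linearity in each column, the sum equals
$$
\det_{1\le i,j\le k}\bigl(F(y_j-2i)-F(y_{j-1}-2i)\bigr)
=\det_{1\le i,j\le k}\bigl(F(y_j-2i)\bigr),
$$
where column $j$ on the right is the sum of the first $j$ columns on the left.
All entries in the last column are now $2m(f)$. Subtract row $i+1$ from row
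$i$ for $i=1,\dots,k-1$ in turn. The last column becomes $(0,\dots,0,2m(f))$,
and the entries with $i,j<k$ become $g(y_j-2i)$. Expansion along the last
column proves the lemma.
\end{proof}

We now claim that, for all $k\ge0$ and all finitely supported $f$,
\begin{equation}\label{main}
Z_k(f):=\sum_{A\in\mathcal A_k}\widetilde w(A)\,D_f(X(A))
=m(f)^k\lambda^{\binom k2},\qquad\text{where }\lambda=2t+\frac2t.
\end{equation}
The sum has finitely many non--zero terms, since $D_f(X)\ne0$ for only
finitely many $X$, and each $X$ belongs to finitely many $A$. For $k=0$ there
is just the empty matrix, and both sides are $1$. For $k\ge1$, equation
\eqref{step} and Lemma~\ref{sum} give
$$
Z_k(f)=m(f)\sum_{B\in\mathcal A_{k-1}}\widetilde w(B)\,D_g(X(B))
\prod_{y\in X(B)}q(y)=m(f)\,Z_{k-1}(qg).
$$
In the last step we moved the factor $q(y_j)=q(y_j-2i)$ into column $j$ of the
determinant. By its definition, $g$ has sum $2m(f)$ over the even integers and
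also over the odd integers. Hence $m(qg)=\lambda\,m(f)$, and by induction
$$
Z_k(f)=m(f)\bigl(\lambda\,m(f)\bigr)^{k-1}\lambda^{\binom{k-1}2}
=m(f)^k\lambda^{\binom k2}.
$$
This proves \eqref{main}.

Finally, take $k=n$, and let $f(-1)=u\,p_n(-1)$, $f(0)=v\,p_n(0)$ and $f(s)=0$
otherwise. Then $m(f)$ is $tu+v$ for even $n$ and $u+tv$ for odd $n$. Column
$j$ of the matrix $(f(x_j-2i))$ vanishes outside the row $\lceil x_j/2\rceil$.
These row numbers increase weakly with $j$, so only the identity permutation
can contribute to the determinant, and
$$
D_f(X)=\prod_{i=1}^n f(x_i-2i).
$$
Thus the sum in \eqref{main} may be restricted to the matrices with
$x_i\in\{2i-1,2i\}$ for all $i$. They vanish outside the columns
$1,\dots,2n$, so they are exactly the elements of $\mathcal H_n$, padded with
zero columns. For such a matrix, $f(x_i-2i)$ equals $u\,p_n(x_i)$ if
$c_i=n-1$, and $v\,p_n(x_i)$ if $c_i=n+1$. The factors $p_n(x_i)$ turn
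$\widetilde w(A)$ back into $w(A)$, and \eqref{main} becomes the formula of
the theorem.
\end{proof}

\begin{remark}
For Theorem~\ref{mixed} in order $6$, the induction passes through three
functions, whose non--zero values are
$$
(1,2),\qquad(2,2,10,1),\qquad(1,12,8,46,6,2).
$$
The enumeration is the product of their sums, $3\cdot15\cdot75=3^35^3$.
\end{remark}

\end{document}
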